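\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\HFK}{\widehat{\mathit{HFK}}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

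\title{Knot Floer complexes on two and three diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We list all knot-like complexes over $\F[U,V]$ of width at most $2$. For a knot, the summand that carries the homology is indexed by a finite set of integers, and the whole complex is determined by $\HFK$ with its two basepoint actions. In width $3$ every monodromy occurs in a local system, which answers a question of Popovi\'c, and the classification is wild even when the reduction mod $UV$ is fixed.
\end{abstract}
\maketitle

\section{Introduction}
Knot Floer homology, due to Ozsv\'ath and Szab\'o \cite{OS} and Rasmussen \cite{Ras}, assigns to a knot $K\subset S^3$ a bigraded chain complex $\CFK_{\F[U,V]}(K)$. The generators of a reduced model lie on \emph{diagonals}, the level sets of $\delta=\frac12(\gr_U+\gr_V)$. The \emph{width} $w(K)$ is the number of consecutive diagonals needed to hold them. Many familiar knots are narrow. For example, Montesinos knots \cite{SS} and knots of Turaev genus one \cite{Low} have width at most $2$.

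\vspace{1em}

Petkova \cite[Lemma 7]{Pet} listed the complexes of width $1$. For width $2$, Popovi\'c \cite[Theorem 1.1]{Pop} proved that the complex is a direct sum of trivial local systems of explicit shapes and one more summand, whose reduction mod $UV$ is a standard complex. This last summand determines the local equivalence class, and his theorem does not identify it. The algorithm of \cite{PopAlg} tests one standard complex at a time for the existence of a lift to $\F[U,V]$. It gives no list of those that pass, and it does not count their lifts. Our first result completes the classification, over any field $\F$. Let
\[
\E=\{1,3,5,\dots\}\cup\{\dots,-4,-2,0\}.
\]

\begin{theorem}\label{thm:main}
Let $C$ be a knot-like complex over $\F[U,V]$ supported on the diagonals $d$ and $d+1$. There is a unique pair of finite sets $S,T\subset\E$ with $|S|=|T|$ such that
\[
C\simeq X_d(S,T)\oplus L_1\oplus\dots\oplus L_k,
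\]
where each $L_i$ is a $1\times1$ square or a complex $K_d(\pi)$ (see Def.~\ref{def:K} and Def.~\ref{def:X}). The $L_i$ are unique up to order, and every pair $(S,T)$ occurs for some $C$. If $C$ is symmetric, in particular if $C=\CFK_{\F[U,V]}(K)$, then $S=T$.
\end{theorem}

The $L_i$ are the local systems found by Popovi\'c. What is new is the list of the complexes $X_d(S,T)$, together with the following rigidity statement. Recall that $\hH(C)=H_*(C/(U,V))$, which is $\HFK(K)$ for a knot, carries the basepoint actions $\Phi$ and $\Psi$ of \cite{Sar,Zem}. They record only the arrows of length $1$.

\begin{theorem}\label{thm:rigid}
For knot-like complexes $C$ and $C'$ of width at most $2$, the following are equivalent.
\begin{enumerate}
\item $C\simeq C'$ over $\F[U,V]$.
\item $C/UV\simeq C'/UV$ over $\F[U,V]/(UV)$.
\item There is a bigraded isomorphism $\hH(C)\cong\hH(C')$ commuting with $\Phi$ and $\Psi$.
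\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:knots}
For a knot of width at most $2$, such as a Montesinos knot or a knot of Turaev genus one, $(\HFK(K),\Phi,\Psi)$ determines $\CFK_{\F[U,V]}(K)$. Two such knots with the same standard complex have locally equivalent complexes over $\F[U,V]$. In particular they have the same $\Upsilon$, $\nu^+$ and $V_i$.
\end{corollary}

\vspace{1em}

We next ask how far these statements extend. Abstract complexes without a horizontally and vertically simplified basis are known, see \cite[Theorem 1.4]{PopLink} and \cite{Han}. Popovi\'c's example has width $4$, and he asked about the remaining case.

\begin{question}[{\cite[Section 4.4]{Pop}}]\label{q}
Can a nontrivial local system occur in a knot Floer-like complex of width $3$?
\end{question}

The answer is yes. In fact the explicit list, the rigidity and the statement about local equivalence all break down in width $3$.

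\begin{theorem}\label{thm:three}
Let $n\geq1$.
\begin{enumerate}
\item For every $\lambda\in\mathrm{GL}_n(\F)$, the $2\times2$ square with monodromy $\lambda$ is a summand of the mod $UV$ reduction of a knot Floer-like complex of width $3$. Over $\F_2$, there is a knot Floer-like complex of width $3$ with $17$ generators that is not homotopy equivalent to any complex with a simplified basis.
\item There are knot Floer-like complexes $C_{s,t}$ of width $3$, indexed by pairs of $n\times n$ matrices, such that $C_{s,t}\simeq C_{s',t'}$ if and only if $(s,t)$ and $(s',t')$ are simultaneously conjugate. Their reductions mod $UV$ are all isomorphic and have only trivial local systems.
\item The knot Floer-like complexes of width $3$ with trivial standard complex represent infinitely many local equivalence classes over $\F[U,V]$.
\end{enumerate}
\end{theorem}

Part (2) says that the classification in width $3$ is wild. This makes precise the expectation in \cite[Section 4.4]{Pop} that three diagonals allow no short description. Theorem~\ref{thm:three}, like Question~\ref{q}, concerns abstract complexes. We do not show that these complexes come from knots, and we do not determine which sets $S$ in Theorem~\ref{thm:main} do.

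\vspace{1em}

Our proofs do not use the case analysis of \cite{Pop}. We use the Bernstein--Gelfand--Gelfand correspondence \cite{BGG} to pass to modules over the exterior algebra on $\Phi$ and $\Psi$. Modulo squares, every knot-like complex then becomes the complex of the unknot. As a result, in any width, the lowest diagonal is determined up to squares by the rest of the complex and a single morphism (Proposition~\ref{prop:remove}). In width $2$ this morphism is a linear functional on a sum of staircases, and it has a simple normal form.

\section{Background}
Let $\F$ be a field, with $\F=\F_2$ in statements about knots. Put $R=\F[U,V]$ and $\cR=R/(UV)$. A \emph{complex} is a finitely generated free chain complex over $R$ with a bigrading $\gr=(\gr_U,\gr_V)$ such that $\gr_U\equiv\gr_V\pmod 2$, $\gr(U)=(-2,0)$, $\gr(V)=(0,-2)$ and $\gr(\partial)=(-1,-1)$. The Alexander grading is $A=\frac12(\gr_U-\gr_V)$. Bases are homogeneous and chain maps preserve $\gr$. We write $\cK$ for the homotopy category of complexes. It is triangulated, and the shift $[1]$ raises $\gr$ by $(1,1)$.

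A complex is \emph{reduced} if $\partial\equiv0$ mod $(U,V)$. Every complex is homotopy equivalent to a reduced one, and a homotopy equivalence between reduced complexes is an isomorphism. The same holds over $\cR$. A basis of a reduced complex $C$ gives
\[
C=R\otimes\hH(C),\qquad \partial=\sum_{a+b\geq1}U^aV^b\,\partial_{a,b}.
\]
The nonzero entries of $\partial_{a,0}$ and $\partial_{0,b}$ are the \emph{horizontal} and \emph{vertical} arrows, of lengths $a$ and $b$. A basis is \emph{simplified} if each of its elements meets at most one horizontal and at most one vertical arrow. The maps $\Phi=\partial_{1,0}$ and $\Psi=\partial_{0,1}$ on $\hH(C)$ are independent of the basis and depend only on $C/UV$. The diagonals on which $C$ is supported, and its width, are those of $\hH(C)$.

\begin{definition}
Let $H^v(C)=H_*(C/(U,V-1))$, graded by $\gr_U$, and let $H^h(C)=H_*(C/(U-1,V))$, graded by $\gr_V$. The complex $C$ is \emph{torsion} if both vanish, and \emph{knot-like} if both are $\F$ in degree $0$. It is \emph{symmetric} if $C\simeq\overline C$, where $\overline C$ is obtained by exchanging $U$ with $V$ and $\gr_U$ with $\gr_V$. It is \emph{knot Floer-like} if it is knot-like and symmetric.
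\end{definition}

The complex of a knot in $S^3$ is knot Floer-like. A chain map between knot-like complexes is \emph{local} if it induces an isomorphism on homology after inverting $UV$. Two such complexes are \emph{locally equivalent} if there are local maps in both directions. The invariants $\Upsilon$, $\nu^+$ and $V_i$ depend only on the local equivalence class \cite{Hom}.

A reduced complex over $\cR$ with a simplified basis whose arrows form a single path is a \emph{snake complex}. A knot-like snake complex is a \emph{standard complex} \cite{DHST}. It is written $C(a_1,\dots,a_{2n})$ if the path is $x_0,\dots,x_{2n}$, starts horizontally, and its $i$th arrow has length $|a_i|$ and points towards $x_{i-1}$ exactly when $a_i>0$.

\begin{theorem}[\cite{PopLink}]\label{thm:modUV}
A reduced complex over $\cR$ is a direct sum of snake complexes and torsion complexes called local systems, and the summands are unique. If the complex is knot-like, there is exactly one snake complex, and it is standard.
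\end{theorem}

\section{Preliminary observations}
Let $\Lambda=\F\langle\Phi,\Psi\rangle/(\Phi^2,\Psi^2,\Phi\Psi+\Psi\Phi)$, graded by $A(\Phi)=1$ and $A(\Psi)=-1$. Let $\cA$ be the category of finite-dimensional graded $\Lambda$-modules. Its projective objects are the free modules, and these are also its injective objects.

\begin{observation}\label{obs:layers}
The map $\partial_{a,b}$ raises $\gr$ by $(2a-1,2b-1)$, so it raises $A$ by $a-b$ and $\delta$ by $a+b-1$. Hence the basis elements of a reduced complex $C$ with $\delta>d$ span a subcomplex $C_{>d}$. This subcomplex is generated by all homogeneous elements with $\delta>d$, so every chain map respects it. The \emph{layer} $C_{>d-1}/C_{>d}$ lies on the diagonal $d$ and has differential $U\Phi+V\Psi$. In particular, a reduced complex on one diagonal is the same thing as an object of $\cA$.
\end{observation}

The complex corresponding to a free module of rank one is the $1\times1$ square, and we call it simply a \emph{square}. A reduced complex on one diagonal is \emph{square-free} if it has no square summand.

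For a bounded cochain complex $(M,D)$ over $\cA$, let $F(M)=R\otimes M$, with $M^n$ placed on the diagonal $-n$ and
\[
\partial=D+(-1)^n(U\Phi+V\Psi)\quad\text{on }M^n .
\]
The next statement is the correspondence of \cite{BGG}. We recall the proof because our gradings are not the usual ones.

\begin{proposition}\label{prop:BGG}
The functor $F$ induces an equivalence $D^b(\cA)\to\cK$ of triangulated categories.
\end{proposition}
\begin{proof}
The functor respects homotopies, shifts and cones. Since $F(M)/(U,V)=M$, it takes acyclic complexes to contractible ones, so it is defined on $D^b(\cA)$.

The algebra $\Ext^*_\Lambda(\F,\F)$ is a polynomial ring on two classes of degree one. They are represented by the two-dimensional modules on which $\Phi$, respectively $\Psi$, acts nontrivially, and $F$ takes them to multiplication by $\pm U$ and $\pm V$. The morphisms in $\cK$ between complexes of rank one are the multiples of monomials. So $F$ is bijective on morphisms between shifts of simple modules. These generate $D^b(\cA)$, and the five lemma shows that $F$ is fully faithful. Its essential image is therefore closed under cones. The image contains all complexes on one diagonal, so by Observation~\ref{obs:layers} it is all of $\cK$.
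\end{proof}

Let $\cS$ be the Verdier quotient of $\cK$ by the triangulated subcategory generated by the squares. The functors $H^h$ and $H^v$ take triangles to long exact sequences and vanish on squares, so they are defined on $\cS$.

\begin{proposition}\label{prop:stable}
Let $d\in\Z$.
\begin{enumerate}
\item Every object of $\cS$ is isomorphic to a square-free complex on the diagonal $d$.
\item Every morphism in $\cS$ between reduced complexes on the diagonal $d$ is induced by a homomorphism of $\Lambda$-modules. If the complexes are square-free and the morphism is invertible, then so is the homomorphism.
\item If $B$ lies on the diagonal $d$ and $Y$ is supported on diagonals $>d$, then $\Hom_\cK(B,Y)\to\Hom_\cS(B,Y)$ is bijective.
\end{enumerate}
\end{proposition}
\begin{proof}
After a shift, $d=0$. Let $\underline{\cA}$ be the stable category, obtained from $\cA$ by killing the maps that factor through a projective. By a theorem of Buchweitz, Keller--Vossieck and Rickard \cite{Buc,KV,Ric}, the natural functor $\underline{\cA}\to D^b(\cA)/K^b(\mathrm{proj}\,\cA)$ is an equivalence for any abelian category with enough projectives and injectives in which the two coincide. By Proposition~\ref{prop:BGG} the target is $\cS$. This gives (1) and the first half of (2). For a module without projective summands, the endomorphisms that factor through a projective lie in the radical of the endomorphism ring. This gives the second half of (2).

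Take an exact sequence $0\to N\to I\to N'\to0$ with $I$ injective. Then $\Ext^1(M,N)=\Hom_{\underline\cA}(M,N')$, and $N'\cong N[1]$ in $\cS$. By dimension shifting, $\Ext^j(M,N)\to\Hom_\cS(M,N[j])$ is bijective for all $j\geq1$. This is (3) for $Y$ on one diagonal. In general, let $Y_2$ be the lowest layer of $Y$ and $Y_1$ the kernel of $Y\to Y_2$. Apply $\Hom(B,-)$ in both categories to
\[
Y_2[-1]\to Y_1\to Y\to Y_2\to Y_1[1].
\]
The comparison map is surjective for $Y_2[-1]$ and bijective for $Y_2$. It is bijective for $Y_1$ and $Y_1[1]$ by induction on the number of layers. The five lemma completes the proof.
\end{proof}

\section{Complexes of low width}
\subsection{Names of chain complexes}\label{sub:names}
A \emph{staircase} is a complex on one diagonal with one generator in each Alexander grading of an interval, in which neighbours are joined by arrows of length $1$ and the generators are alternately sources and sinks. The arrows that raise $A$ are horizontal and the others are vertical. We allow a single generator.

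We name a staircase by its ends. A generator that meets no vertical arrow gets the \emph{label} $p^v$, where $p=\gr_U$. A generator that meets no horizontal arrow gets the label $q^h$, where $q=\gr_V$. Every staircase has two labels, and the labelled generators form bases of $H^v$ and $H^h$. Call an unordered pair of labels \emph{admissible} if it is $\{p^v,q^h\}$ with $p\equiv q$, or $\{p^v,q^v\}$ or $\{p^h,q^h\}$ with $p\not\equiv q\pmod 2$.

On the diagonal $d$, the label $p^v$ sits in Alexander grading $p-d$ and the label $q^h$ in Alexander grading $d-q$. So the labels determine the interval. If there is more than one generator, the lowest is a source exactly when its label has type $v$. The arrows alternate between horizontal and vertical, so their number is even exactly when the two labels have different types. It follows that the staircases on the diagonal $d$ correspond bijectively to the admissible pairs $\pi$. We denote them by $Z_d(\pi)$.

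Adding an integer to a label changes its number and keeps its type. Thus $Z_d(\pi)[1]\cong Z_{d+1}(\pi+1)$.

\begin{definition}\label{def:K}
For an admissible pair $\pi$, let $K_d(\pi)$ be the torsion complex whose layers are $Z_d(\pi+1)$ and $Z_{d+1}(\pi)$.
\end{definition}

Order $\E$ by
\[
1\prec3\prec5\prec\dots\prec-4\prec-2\prec0 .
\]
For $e\in\E$ define the labels $(e^\sL,e^\sR)$ to be $(e^v,e^h)$ if $e$ is even, and $(e^h,e^v)$ if $e$ is odd. No label arises twice in this way.

\begin{definition}\label{def:X}
Let $S=\{l_1\succ\dots\succ l_m\}$ and $T=\{r_1\prec\dots\prec r_m\}$ be subsets of $\E$ with $m\geq1$. Put
\begin{align*}
\pi_i&=\{l_i^\sL,\ r_i^\sR\}\quad(1\leq i\leq m), & \sigma_0&=\{0^v,\ l_1^\sL+1\},\\
\sigma_i&=\{r_i^\sR+1,\ l_{i+1}^\sL+1\}\quad(1\leq i<m), & \sigma_m&=\{r_m^\sR+1,\ 0^h\}.
\end{align*}
Omit $\sigma_0$ if $l_1=0$, and omit $\sigma_m$ if $r_m=0$. Let $X_d(S,T)$ be the knot-like complex whose layers are $\bigoplus_i Z_d(\sigma_i)$ and $\bigoplus_i Z_{d+1}(\pi_i)$. For $m=0$, let $X_d(\emptyset,\emptyset)=Z_d(\sigma_0)$ with $\sigma_0=\{0^v,0^h\}$.
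\end{definition}

We prove in Section~\ref{sub:two} that these complexes exist and are unique. We also find their reductions mod $UV$. Each end labelled $(p+1)^v$ on the diagonal $d$ has a vertical arrow of length $2$ to the end labelled $p^v$ on the diagonal $d+1$, if there is one. The same holds for type $h$ and horizontal arrows. So $X_d(S,T)/UV$ is the standard complex
\begin{equation}\label{eq:path}
Z_d(\sigma_0)\to Z_{d+1}(\pi_1)\leftarrow Z_d(\sigma_1)\to\dots\to Z_{d+1}(\pi_m)\leftarrow Z_d(\sigma_m).
\end{equation}
The reduction of $K_d(\pi)$ consists of two staircases joined at both ends. These are the width $2$ staircases and the special shape of \cite{Pop}. The special shape is the case in which both staircases have three generators.

For example, $X_{-3}(\{-2\},\{-2\})$ reduces to $C(1,-2,2,-1)$ and is the complex of the torus knot $T_{3,4}$. The three lifts drawn in \cite[Section 3]{Pop} are
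\[
X_{-1}(\{1\},\{0\}),\qquad X_{-2}(\{-2,-4\},\{-2,0\}),\qquad X_{-1}(\{0,1\},\{1,-2\}).
\]

\subsection{Complexes of width \texorpdfstring{$1$}{1}}
The first lemma is Petkova's \cite[Lemma 7]{Pet}, without the condition on homology. The proof by quivers also appears in \cite{Wel}.

\begin{lemma}\label{lem:thin}
A reduced complex on one diagonal is a direct sum of squares and staircases, and the summands are unique.
\end{lemma}
\begin{proof}
Let $M\in\cA$. An element $x$ with $\Phi\Psi x\neq0$ generates a free submodule, which is injective and splits off. So suppose that $\Phi\Psi M=0$. Put $M'=\Phi M+\Psi M$ and choose a graded complement $M''$. The module is described by the maps $\Phi\colon M''_s\to M'_{s+1}$ and $\Psi\colon M''_s\to M'_{s-1}$. These form a representation of two quivers of type $A$ with alternating orientation. By Gabriel's theorem it is a sum of intervals, that is, of staircases. Squares and staircases are indecomposable, so uniqueness follows from the Krull--Schmidt theorem.
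\end{proof}

\begin{lemma}\label{lem:objects}
The isomorphism class of $Z_d(\pi)$ in $\cS$ does not depend on $d$. A complex is torsion if and only if it is zero in $\cS$. It is knot-like if and only if it is isomorphic in $\cS$ to $R=Z_0(\{0^v,0^h\})$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:stable}(1) and Lemma~\ref{lem:thin}, a complex is isomorphic in $\cS$ to a sum of staircases on the diagonal $0$. Each contributes $2$ to $\dim H^v+\dim H^h$. If the total is $0$, the sum is empty. If the total is $2$, there is one staircase, and the gradings on $H^v$ and $H^h$ give its labels.
\end{proof}

Homology with $UV$ inverted also vanishes on squares, and $\Hom_\cS(R,R)=\F$. So a chain map between knot-like complexes is local if and only if it is nonzero in $\cS$, and hence if and only if it is nonzero on $H^v$.

\subsection{Removing a diagonal}
This subsection applies in every width. Fix $d\in\Z$. A \emph{triple} $(Y,N,\varphi)$ consists of a reduced complex $Y$ supported on diagonals $>d$, an object $N$ of $\cS$, and a morphism $\varphi\colon Y\to N$ in $\cS$. An isomorphism of triples consists of an isomorphism of complexes $Y\to Y'$ and an isomorphism $N\to N'$ in $\cS$ that intertwine $\varphi$ and $\varphi'$.

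Call a reduced complex $C$ supported on diagonals $\geq d$ \emph{trimmed} if its layer $C/C_{>d}$ is square-free.

\begin{proposition}\label{prop:remove}
Every reduced complex supported on diagonals $\geq d$ is a direct sum of a trimmed complex and squares on the diagonal $d$. The assignment
\[
C\longmapsto (C_{>d},\ C,\ \text{inclusion})
\]
is a bijection from isomorphism classes of trimmed complexes to isomorphism classes of triples, and it respects direct sums.
\end{proposition}
\begin{proof}
With $Y=C_{>d}$ and $B=C/Y$ there is a triangle
\begin{equation}\label{eq:triangle}
Y\xrightarrow{\ \varphi\ }C\longrightarrow B\xrightarrow{\ f\ }Y[1]
\end{equation}
in $\cK$. Conversely, let $B$ be reduced on the diagonal $d$, let $Y$ be reduced on diagonals $>d$, and let $f\colon B\to Y[1]$ be a chain map. For grading reasons $C=\mathrm{Cone}(f)[-1]$ is reduced, with $C_{>d}=Y$ and $C/Y=B$. Proposition~\ref{prop:stable}(3) gives
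\begin{equation}\label{eq:hom}
\Hom_\cK(B,Y[1])=\Hom_\cS(B,Y[1]).
\end{equation}
In particular $f$ is null-homotopic on each square summand of $B$, so these squares split off from $C$.

Given a triple, complete $\varphi$ to a triangle $Y\to N\to B\to Y[1]$ in $\cS$. By Proposition~\ref{prop:stable}(1) we may take $B$ square-free on the diagonal $d$. By \eqref{eq:hom} the last morphism is represented by a chain map $f$. Then $\mathrm{Cone}(f)[-1]$ is trimmed and its triple is isomorphic to the given one.

Now let $C$ and $C'$ be trimmed, with an isomorphism of triples whose first component is $g\colon Y\to Y'$. Extend it to an isomorphism between the triangles \eqref{eq:triangle} in $\cS$. By Proposition~\ref{prop:stable}(2), the third component is induced by an isomorphism of complexes $g'\colon B\to B'$. The equality $g[1]f=f'g'$ holds in $\cS$, and so by \eqref{eq:hom} it holds in $\cK$. Hence $C\simeq C'$. Compatibility with direct sums is clear.
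\end{proof}

By Lemma~\ref{lem:objects}, torsion complexes correspond to triples with $N=0$, and knot-like complexes to triples with $N=R$. In every case the layer on the diagonal $d$ is the square-free representative of the cone of $\varphi$.

\subsection{Complexes of width \texorpdfstring{$2$}{2}}\label{sub:two}
We first put morphisms to $R$ in $\cS$ into normal form. We may compute on the diagonal $0$, where $R$ corresponds to the module $\F$ in Alexander grading $0$.

For $l,r\in\E$, let $M(l,r)$ be the staircase module with basis $t_{-|l|},\dots,t_{|r|}$, where $A(t_j)=j$ and the $t_j$ with $j$ even are the sources. Since $\gr(t_j)=(j,-j)$, its labels are $l^\sL$ and $r^\sR$. Let $\epsilon\colon M(l,r)\to\F$ take the coefficient of $t_0$. A homomorphism to $\F$ kills the images of $\Phi$ and $\Psi$. So the $M(l,r)$ are the only staircase modules with a nonzero homomorphism to $\F$, and every such homomorphism is a multiple of $\epsilon$.

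\begin{lemma}\label{lem:order}
Suppose that $l\preceq l'$ and $r\preceq r'$. The linear map $M(l,r)\to M(l',r')$ that sends $t_j$ to $t_j$ when the latter exists, and to $0$ otherwise, is a homomorphism. It commutes with $\epsilon$.
\end{lemma}
\begin{proof}
The two sides of $t_0$ can be checked separately, and we check the left. If $|l|>|l'|$, then $l'$ is even. The discarded generator nearest to $t_0$ is then a sink, so the discarded generators span a submodule. If $|l|<|l'|$, then $l$ is odd. The last generator $t_{-|l|}$ is then a sink, so no arrow of $M(l',r')$ leaves the image on this side.
\end{proof}

For $S$ and $T$ as in Definition~\ref{def:X}, let
\[
\epsilon_{S,T}=(\epsilon,\dots,\epsilon)\colon\ \bigoplus_{i=1}^m M(l_i,r_i)\longrightarrow\F .
\]

\begin{lemma}\label{lem:normal}
Let $M$ be a sum of staircase modules and $\varphi\colon M\to\F$ a homomorphism. For some $S$ and $T$ there is a decomposition $M\cong\bigoplus_iM(l_i,r_i)\oplus M'$ in which $\varphi=(\epsilon_{S,T},0)$.
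\end{lemma}
\begin{proof}
Choose a decomposition into staircases for which $\varphi$ is nonzero on as few summands as possible. Rescale so that $\varphi=\epsilon$ on each of these. Suppose that two of them, $M(l,r)$ and $M(l',r')$, satisfy $l\preceq l'$ and $r\preceq r'$. Let $g$ be the map of Lemma~\ref{lem:order}. We can replace the first summand by its image under $1-g$, on which $\varphi$ vanishes. This contradicts minimality. So the pairs $(l,r)$ that occur are pairwise incomparable. They can therefore be listed with $l$ strictly decreasing and $r$ strictly increasing.
\end{proof}

\begin{lemma}\label{lem:cone}
The cone of $\epsilon_{S,T}$ is isomorphic in $\cS$ to $\bigoplus_iZ_d(\sigma_i)$.
\end{lemma}
\begin{proof}
For $m=0$ the cone is $R$, as required. For $m\geq1$ the map is onto, so its cone is $(\ker\epsilon_{S,T})[1]$. Write $t_j^{(i)}$ for the basis of $M(l_i,r_i)$, and set $t_j^{(i)}=0$ when $j$ is out of range. Let $M^-$ be the span of the $t_j^{(1)}$ with $j<0$, and $M^+$ the span of the $t_j^{(m)}$ with $j>0$. These are submodules. Consider the homomorphism
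\[
M^-\oplus\bigoplus_{i=1}^{m-1}M(l_{i+1},r_i)\oplus M^+\longrightarrow\bigoplus_{i=1}^mM(l_i,r_i)
\]
given by inclusion on $M^\pm$ and, using Lemma~\ref{lem:order}, by $t_j\mapsto t_j^{(i+1)}-t_j^{(i)}$ on $M(l_{i+1},r_i)$.

In a degree $j<0$, both sides have bases indexed by $\{i:|l_i|\geq|j|\}$, and the matrix is triangular with diagonal entries $1$. In a degree $j>0$, the bases are indexed by $\{i:|r_i|\geq j\}$, and the matrix is triangular with diagonal entries $\pm1$. In degree $0$ the map is injective with image $\ker\epsilon_{S,T}$. So it is an isomorphism onto the kernel.

The module $M^-$ is zero if $l_1=0$, and otherwise it is the staircase with labels $l_1^\sL$ and $(-1)^v$. The module $M^+$ is zero if $r_m=0$, and otherwise it has labels $(-1)^h$ and $r_m^\sR$. The middle summands have labels $l_{i+1}^\sL$ and $r_i^\sR$. The shift adds $1$ to every label, which gives the pairs $\sigma_i$. Lemma~\ref{lem:objects} lets us move the staircases to the diagonal $d$.
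\end{proof}

We now construct the complexes of Section~\ref{sub:names}. Take $K_d(\pi)$ and $X_d(S,T)$ to be the trimmed complexes that Proposition~\ref{prop:remove} assigns to the triples
\[
\bigl(Z_{d+1}(\pi),\,0,\,0\bigr)\qquad\text{and}\qquad\Bigl(\bigoplus_iZ_{d+1}(\pi_i),\,R,\,\epsilon_{S,T}\Bigr).
\]
Here $Z_{d+1}(\pi_i)$ is identified with $M(l_i,r_i)$ in $\cS$ by Lemma~\ref{lem:objects}. The first complex is torsion and the second is knot-like. They have the stated layers, the second by Lemma~\ref{lem:cone}. A torsion complex with the layers of $K_d(\pi)$ has the same triple, so $K_d(\pi)$ is unique. The uniqueness of $X_d(S,T)$ is a case of Theorem~\ref{thm:rigid}.

\begin{lemma}\label{lem:reduction}
The complex $X_d(S,T)/UV$ is the standard complex \eqref{eq:path}. The complex $K_d(\pi)/UV$ has a simplified basis in which its two staircases are joined at both ends by arrows of length $2$.
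\end{lemma}
\begin{proof}
Let $C$ be either complex, with layers $B$ on the diagonal $d$ and $Y$ on the diagonal $d+1$. Modulo $UV$,
\[
\partial=U\Phi+V\Psi+U^2\partial_{2,0}+V^2\partial_{0,2}.
\]
The map $\partial_{2,0}\colon\hH(B)\to\hH(Y)$ anticommutes with $\Phi$. On homology with respect to $\Phi$ it induces the connecting map $H^h_{p+1}(B)\to H^h_p(Y)$. With $\Phi$ as differential, each of $\hH(B)$ and $\hH(Y)$ is the direct sum of a contractible complex and the span of the ends of type $h$. Hence $\partial_{2,0}=\mu+\Phi k-k\Phi$ for some homogeneous $k\colon\hH(B)\to\hH(Y)$, where $\mu$ is the connecting map on these ends and is zero on the other generators. In the same way $\partial_{0,2}=\nu+\Psi k'-k'\Psi$. For $g=1+Uk+Vk'$ we get
\[
g\partial g^{-1}=U\Phi+V\Psi+U^2\mu+V^2\nu\pmod{UV}.
\]

No label occurs twice in $Y$, and none occurs twice in $B$. For $X_d(S,T)$ the latter uses $-1\notin\E$. So each connecting map is a map between spaces of dimension at most one. For $*\in\{h,v\}$, the long exact sequence shows that $H^*_{p+1}(B)\to H^*_p(Y)$ is onto whenever $H^*_p(C)=0$. This covers every case except $C=X_d(S,T)$ with $p=0$, and there $H^*_1(B)=0$ by the omissions in Definition~\ref{def:X}. Thus the arrows of length $2$ are exactly those claimed. For $X_d(S,T)$ the arrows form a path, so we can rescale the basis to make all coefficients $1$.
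\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $C$ is reduced and, after splitting off squares, trimmed. Its triple is isomorphic to some $(Y,R,\varphi)$ with $Y$ on the diagonal $d+1$. A square summand $\square$ of $Y$ is zero in $\cS$. It gives a summand $(\square,0,0)$ of the triple, and hence a summand $\square$ of $C$. So we may assume that $Y$ is square-free.

By Proposition~\ref{prop:stable}(2), the triple now depends only on the isomorphism class of the arrow $\varphi$ in $\cS$. Represent this arrow on the diagonal $0$ and apply Lemma~\ref{lem:normal}. The triple becomes the direct sum of the triple of some $X_d(S,T)$ and triples $(Z_{d+1}(\pi),0,0)$. Proposition~\ref{prop:remove} gives the decomposition. Every pair $(S,T)$ occurs, since $X_d(S,T)$ is knot-like.

For uniqueness, we read the summands off the $\Lambda$-module $\hH(C)$, which decomposes uniquely by Lemma~\ref{lem:thin}. The squares are its free summands. For an admissible pair $\pi$, let $n_+(\pi)$ be the multiplicity of $Z_{d+1}(\pi)$ and let $n_-(\pi)$ be the multiplicity of $Z_d(\pi+1)$. A summand $K_d(\pi)$ adds $1$ to both $n_+(\pi)$ and $n_-(\pi)$. The summand $X_d(S,T)$ adds $1$ to each $n_+(\pi_i)$ and to each $n_-(\sigma_j-1)$. No $\pi_i$ equals any $\sigma_j-1$, because the latter either is $\{l_{j+1}^\sL,r_j^\sR\}$ or has a label with number $-1$. Therefore:
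\begin{itemize}
\item the multiplicity of $K_d(\pi)$ is $\min\{n_+(\pi),n_-(\pi)\}$;
\item the $\pi_i$ are the pairs with $n_+(\pi)>n_-(\pi)$, and they determine $S$ and $T$.
\end{itemize}
Finally, passing to $\overline C$ exchanges the labels $e^\sL$ and $e^\sR$, so it exchanges $S$ and $T$. If $C$ is symmetric, then $S=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ hold in any width. If (3) holds, then $C$ and $C'$ are supported on the same two diagonals. The preceding proof shows that they have the same summands.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:knots}]
The first claim is Theorem~\ref{thm:rigid}. The $L_i$ are zero in $\cS$, so the complex of each knot is locally equivalent to its summand $X=X_d(S,S)$. By Lemma~\ref{lem:reduction} and Theorem~\ref{thm:modUV}, the standard complex of the knot is $X/UV$. By Theorem~\ref{thm:rigid}, it determines $X$.
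\end{proof}

The same method shows that the existence of a simplified basis, stated for knots in \cite{Pop}, needs no condition on homology.

\begin{proposition}
Every reduced complex of width at most $2$ has a simplified basis.
\end{proposition}
\begin{proof}
We may assume that $C$ lies on the diagonals $d$ and $d+1$ and has no summand that is a square or a $K_d(\pi)$. Then both layers in \eqref{eq:triangle} are square-free. By Theorem~\ref{thm:modUV} it suffices to show that every torsion summand $L$ of $C/UV$ is zero.

Lift a basis adapted to $L$ and a complementary summand to $C$. This splits the layers, with summands $B_L$ and $Y_L$ corresponding to $L$. The cone of the component $f_L\colon B_L\to Y_L[1]$ of $f$ reduces to $L[1]$. By Lemma~\ref{lem:objects}, $f_L$ is invertible in $\cS$. So $(f|_{B_L}\circ f_L^{-1})[-1]\colon Y_L\to Y$ is a split monomorphism in $\cS$ whose composite with $\varphi$ is zero. By Proposition~\ref{prop:stable}(2), $(Y_L,0,0)$ is a summand of the triple of $C$. Since $C$ has no summand $K_d(\pi)$, we get $Y_L=0$. Then $B_L$ is square-free and zero in $\cS$, so $B_L=0$.
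\end{proof}

\section{Local systems in width \texorpdfstring{$3$}{3}}
All three parts of Theorem~\ref{thm:three} come from one construction. Let $E=\bigoplus_kE_k$ be a finite-dimensional graded vector space with endomorphisms $P$ of degree $2$ and $Q$ of degree $-2$. Assume that the inverses
\[
\alpha=(1-QP)^{-1},\qquad\beta=(1-PQ)^{-1}
\]
exist, and let $z\in E_0$. Take four copies $cE$, $b^+E$, $b^-E$, $aE$ of $E$, and one more generator $e$ with $\gr(e)=(0,0)$. For $\xi\in E_k$ the gradings are
\[
\begin{array}{c|cccc}
 & c\xi & b^+\xi & b^-\xi & a\xi\\ \hline
\delta & -1&0&0&1\\
A & k&k+2&k-2&k
\end{array}
\]
Let $W(E,z)$ be the free $R$-module on these generators, with
\begin{align*}
\partial(c\xi)&=b^+(U^2+UVQ)\xi+b^-(V^2+UVP)\xi,\\
\partial(b^+\xi)&=a(V^2+UVP)\alpha\xi,\\
\partial(b^-\xi)&=-a(U^2+UVQ)\beta\xi,\\
\partial(a\xi)&=0,\qquad\partial e=UV\,az .
\end{align*}
Let $\overline E$ be $E$ with the grading negated and with $P$ and $Q$ exchanged. The \emph{$2\times2$ square with monodromy $\lambda\in\mathrm{GL}_n(\F)$} is the local system over $\cR$ on four copies of $\F^n$ with
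\[
\partial(c\xi)=U^2b^+\xi+V^2b^-\xi,\qquad\partial(b^+\xi)=V^2a\lambda\xi,\qquad\partial(b^-\xi)=-U^2a\xi .
\]

\begin{lemma}\label{lem:W}
If $E\neq0$, then $W(E,z)$ is a knot-like complex of width $3$, and $\overline{W(E,z)}\cong W(\overline E,z)$. Its reduction mod $UV$ is the direct sum of $\cR e$ and, for each $k$, the $2\times2$ square with monodromy
\[
\lambda_k=(1-PQ)(1-QP)^{-1}\big|_{E_k}.
\]
\end{lemma}
\begin{proof}
The table shows that $\partial$ has degree $(-1,-1)$. The only term of $\partial^2$ to check is
\[
\partial^2(c\xi)=UV\,a\bigl[(V+UP)\alpha(U+VQ)-(U+VQ)\beta(V+UP)\bigr]\xi .
\]
We have $P\alpha=\beta P$ and $\alpha Q=Q\beta$, so the coefficients of $U^2$ and $V^2$ in the bracket vanish. The coefficient of $UV$ is
\[
\alpha+P\alpha Q-\beta-Q\beta P=\alpha(1-QP)-\beta(1-PQ)=0 .
\]
Setting $UV=0$ and taking $a\beta\xi$ as the new $a\xi$ gives the stated reduction. The $2\times2$ squares are torsion, so $W(E,z)$ is knot-like. The isomorphism $\overline{W(E,z)}\cong W(\overline E,z)$ exchanges $b^+$ with $b^-$ and negates $a$ and $e$.
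\end{proof}

The expression for $\lambda_k$ is the one in the multiplicative preprojective relation of Crawley-Boevey and Shaw \cite{CBS}. The next lemma shows that the complex remembers $P$ and $Q$ themselves.

\begin{lemma}\label{lem:faithful}
Let $g\colon W(E,z)\to W(E',z')$ be a chain map and let $u\in\F$ be the coefficient of $e$ in $g(e)$. There is a graded linear map $\theta\colon E\to E'$ that commutes with $P$ and $Q$ and satisfies $\theta z=uz'$. If $g$ is a homotopy equivalence, then $\theta$ is invertible. If $g$ is local, then $u\neq0$.
\end{lemma}
\begin{proof}
Let $g_0$ be the reduction of $g$ mod $(U,V)$. Both differentials are homogeneous quadratic in $U$ and $V$. So the quadratic part of $g\partial=\partial g$ says that $g_0$ commutes with $\partial_{2,0}$, $\partial_{1,1}$ and $\partial_{0,2}$.

Since $g_0$ preserves the gradings, $g_0(c\xi)=c\theta\xi$ for a graded map $\theta$, which is invertible if $g_0$ is. Applying $\partial_{2,0}$ and $\partial_{0,2}$ gives $g_0(b^\pm\xi)=b^\pm\theta\xi$. Applying $\partial_{1,1}$ to $c\xi$ then shows that $\theta$ commutes with $P$ and $Q$, and hence with $\alpha$. Applying $\partial_{0,2}$ to $b^+\xi$ gives $g_0(a\xi)=a\theta\xi$.

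Write $g_0(e)=ue+b^+\xi_++b^-\xi_-$. This element is killed by $\partial_{2,0}$ and $\partial_{0,2}$, so $\xi_\pm=0$. Applying $\partial_{1,1}$ gives $\theta z=uz'$. Finally, $g$ acts on $H^v=\F e$ as multiplication by $u$, so $u\neq0$ when $g$ is local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
(1) Let $E_{-1}=E_1=\F^n$, with $P=1\colon E_{-1}\to E_1$ and $Q=1-\lambda\colon E_1\to E_{-1}$. Then $\lambda_1=\lambda$ and $\lambda_{-1}=\lambda^{-1}$. By Lemma~\ref{lem:W}, the complex $W(E\oplus\overline E,0)$ has the required properties.

Now take $\F=\F_2$ and $\lambda=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, so that $1-\lambda$ is invertible. The map given by $1$ in degree $-1$ and by $1-\lambda$ in degree $1$ is an isomorphism $E\to\overline E$. So $W=W(E,0)$ is already knot Floer-like, and it has $17$ generators.

Suppose that $W$ is homotopy equivalent to a complex with a simplified basis. In the reduction of that complex mod $UV$, each arrow of length $0$ spans a contractible summand. Deleting these summands gives a simplified basis of $W/UV$. Since $\Phi=\Psi=0$, the maps $\partial_{2,0}$ and $\partial_{0,2}$ on $\hH(W)$ are independent of the basis. In a simplified basis they take each basis element to a basis element or to zero. The two isomorphisms
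\[
\partial_{0,2}\partial_{2,0},\ \ \partial_{2,0}\partial_{0,2}\colon\ cE_1\longrightarrow aE_1
\]
between bigraded pieces of $\hH(W)$ are then given by permutation matrices. Hence $\lambda=(\partial_{2,0}\partial_{0,2})^{-1}\partial_{0,2}\partial_{2,0}$ permutes a basis and fixes the sum of its elements. This is impossible, because $1-\lambda$ is invertible.

\vspace{1em}

(2) We use the classical encoding of a pair of matrices by five subspaces, and then by two commuting operators; compare \cite{GP}. In $G=\F^n\oplus\F^n$, let $G_0$ and $G_1$ be the two summands, let $G_2$ be the diagonal, and let $G_3$ and $G_4$ be the graphs of $s$ and $t$. For $0\leq i,j\leq4$ with $i+j\geq4$, put
\[
G_{i,j}=\begin{cases}G_i&\text{if }i+j=4,\\ G&\text{if }i+j>4.\end{cases}
\]
Let $E=\bigoplus G_{i,j}$, with $G_{i,j}$ in degree $2(i-j)+9>0$. Let $P\colon G_{i,j}\to G_{i+1,j}$ and $Q\colon G_{i,j}\to G_{i,j+1}$ be the inclusions, or zero when the target is undefined. These operators are nilpotent and commute. Put
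\[
C_{s,t}=W(E\oplus\overline E,0).
\]
By Lemma~\ref{lem:W} this complex is knot Floer-like and all its monodromies are the identity. The dimensions of the $E_k$ depend only on $n$, so the same is true of $C_{s,t}/UV$.

Conjugate pairs give isomorphic complexes. Conversely, suppose that $C_{s,t}\simeq C_{s',t'}$. Restricting the map of Lemma~\ref{lem:faithful} to positive degrees gives a graded isomorphism $\theta\colon E\to E'$ that commutes with $P$ and $Q$. We have
\[
G=G_{4,4}=\ker P\cap\ker Q,\qquad G_i=P^{4-i}Q^iE_{4i+1}\subset G_{4,4}.
\]
So $\theta$ induces an automorphism of $G$ that takes each $G_i$ to $G_i'$. It preserves $G_0$, $G_1$ and $G_2$, so it has the form $\gamma\oplus\gamma$. The conditions for $G_3$ and $G_4$ say that $\gamma s=s'\gamma$ and $\gamma t=t'\gamma$.

\vspace{1em}

(3) For $m\geq1$, let $E^{(m)}=\F[P,Q]/(P,Q)^m$ with $1$ in degree $0$, and let $W_m=W(E^{(m)},1)$. Exchanging the variables identifies $E^{(m)}$ with $\overline{E^{(m)}}$. So $W_m$ is knot Floer-like, and its standard complex is $\cR e$. By Lemma~\ref{lem:faithful}, a local map $W_m\to W_{m'}$ gives an $\F[P,Q]$-linear map $E^{(m)}\to E^{(m')}$ that takes $1$ to a nonzero scalar. This forces $m\geq m'$. Hence no two of the $W_m$ are locally equivalent.
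\end{proof}

The diagonal arrow at $e$ in part (3) has precedents. Abstract complexes in which diagonal arrows attach a trivial standard complex to the rest appear in \cite[Proposition 9.4]{OSS} and \cite[Section 4.4]{Pop}.

\begin{remark}
Over $\F_2$, the complex of a knot also carries a skew chain map whose square is homotopic to the Sarkar map \cite{Sar,Zem}. This condition does not exclude the complexes $W(E\oplus\overline E,0)$ of parts (1) and (2). On them the Sarkar map is $\varsigma=1+UV\partial_{1,1}^2$. Let $\kappa$ be the tautological skew map that fixes $e$ and exchanges the summands built on $E$ and $\overline E$. Define $\iota=\varsigma\kappa$ on the summand built on $\overline E$, and $\iota=\kappa$ on the rest. Then $\iota^2=\varsigma$.
\end{remark}

Width $2$ is therefore the exact limit of what the formal properties of knot Floer complexes considered here can give. The corresponding topological questions are not settled by our methods.

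\begin{question}
Does some knot of width $3$ have a nontrivial local system? Which finite sets $S\subset\E$ occur for knots of width $2$?
\end{question}

\end{document}
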